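# The least singular value of an adaptively generated random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how ill-conditioned an $n\times n$ matrix can be made when each row is chosen after the previous rows have been revealed and is then perturbed by standard Gaussian noise. If the chosen rows have length at most $B$, the worst-case order of the least singular value is $n^{-1/2}$ for $B<1$, $(n\log n)^{-1/2}$ for $B=1$, and $n^{-B^2/2}$ for $B>1$. If instead the covariance of each row is chosen between $I$ and $KI$, the order is $n^{-K/2}$. The proof couples the inverse with the inverse of a Gaussian matrix. We also obtain a polynomial lower bound for matrices of bounded martingale differences, of optimal order when the conditional variances are equal.

## 1. Introduction

### 1.1. Overview

The invertibility estimate of Sankar, Spielman and Teng [15] is one of the foundations of smoothed analysis. It says that if $Y$ is any fixed $n\times n$ matrix and $G$ has independent standard Gaussian entries, then the least singular value satisfies
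$$\mathbb P\big(s_n(Y+G)\le \varepsilon n^{-1/2}\big)\le C\varepsilon .$$
By Edelman's work [5], this order is exact when $Y=0$.

In this paper we ask what remains of this estimate when the matrix is produced sequentially, so that each row may depend on the noise in the earlier rows. Theorem 1.1 answers the question up to constants, in terms of the size and the effective rank of the adaptive part. The order $n^{-1/2}$ survives a bounded amount of adaptivity and is lost at an explicit threshold.

For independent entries the theory is highly developed. After the singularity theorem of Komlós [10], Tao and Vu [17] obtained polynomial bounds for discrete matrices. Rudelson and Vershynin [13, 14] established the order $n^{-1/2}$, and Livshyts, Tikhomirov and Vershynin [12] treated inhomogeneous entries. The bounds of optimal order estimate the distance from each row to the span of *all* the other rows. In a sequential model that span depends on the row itself. Distances to the *preceding* rows remain accessible, but by themselves they control only the determinant.

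Under martingale hypotheses, limiting spectral distributions were studied by Götze and Tikhomirov [6] and by Adamczak [1]. Haghtalab, Roughgarden and Shetty [8] showed that in several online problems an adaptive smoothed adversary is hardly stronger than an oblivious one. For invertibility the outcome is different. We have not seen our question stated as a formal conjecture, and we know of no earlier polynomial bound for either of the models below.

We follow the inverse one row at a time. Random recurrences for inverses of triangular matrices appear in Viswanath and Trefethen [18]. Tracking the trace of an inverse under rank-one updates is the method of Batson, Spielman and Srivastava [3] and of Srivastava and Vershynin [16]. The additional ingredient here is a comparison with a Gaussian matrix driven by the same noise.

Section 2 fixes notation, and Section 3 constructs the coupling. Sections 4 and 5 prove the upper bound of Theorem 1.1, in the cases of large and small codimension. Section 6 treats martingale entries. Section 7 contains the extremal example and two counterexamples on the role of the hypotheses.

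### 1.2. Statement of the main results

Let $K\ge1$, $n\ge2$ and $r\in\{1,\dots,n\}$. We write $A\in\mathcal A(n,r,K)$ if the rows of the random matrix $A$ have the form
$$X_k=Y_k+g_k,\qquad k=1,\dots,n,$$
with the following properties for some filtration $(\mathcal F_k)$. The vectors $Y_k,g_k$ are $\mathcal F_k$-measurable. The vector $g_k$ is standard Gaussian and independent of $\sigma(\mathcal F_{k-1},Y_k)$. Finally, $\Gamma_k=\mathbb E[Y_kY_k^\top\mid\mathcal F_{k-1}]$ satisfies
$$\Gamma_k\le (K-1)I,\qquad \operatorname{Tr}\Gamma_k\le (K-1)r. \tag{1.1}$$
The vectors $Y_k$ need not be centered. Define
$$\Phi=\begin{cases} n\,r^{K-1}, & 1\le K<2,\\ n\,r\log(en/r), & K=2,\\ r\,n^{K-1}, & K>2.\end{cases}$$

**Theorem 1.1.** *There are constants $0<c<C$, depending only on $K$, such that for all $0<\varepsilon\le1$,*
$$c\,\varepsilon\le\sup_{A\in\mathcal A(n,r,K)}\mathbb P\big(s_n(A)\le\varepsilon\,\Phi^{-1/2}\big)\le C\varepsilon .$$

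The extremal example can be taken in either of the following subclasses.

**Corollary 1.2.** *The same two-sided estimate holds in each of these cases.*

1. *The supremum is over predictable $Y_k$ with $|Y_k|\le B$. Here $\Phi=n$, $n\log(en)$ or $n^{B^2}$ according as $B<1$, $B=1$ or $B>1$, and the constants depend only on $B$.*
2. *The supremum is over matrices whose rows are conditionally centered Gaussian, with predictable covariance between $I$ and $KI$. Here $\Phi=n^K$.*

Our second theorem requires no Gaussian component and allows discrete entries.

**Theorem 1.3.** *Suppose that the entries $a_{kj}$ of $A$, read row by row, form a martingale difference sequence with $|a_{kj}|\le h$ and with conditional variances in $[1,K]$. Then there are $c,C>0$, depending only on $h$, such that*
$$\mathbb P\big(s_n(A)\le\varepsilon\, n^{-K/2}\big)\le C(\varepsilon^c+n^{-c}),\qquad 0\le\varepsilon\le1 .$$

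For $K=1$ the order $n^{-1/2}$ cannot be improved, even for independent signs [14]. For $K>1$ we do not know whether $K/2$ is the best exponent in Theorem 1.3. We have not tried to optimize $c$.

### 1.3. The inverse as a controlled process and heuristic idea of the proof

Suppose that about $m$ rows remain to be chosen, and use $\log(n/m)$ as time. Let $S$ be the sum of the inverse squared singular values of the rows already chosen, and let $T$ be the sum of its $r$ largest terms.

It is natural to place $Y_k$ along the $r$ worst singular directions. While $m\gg r$, this leads to the approximate system
$$S'\approx S+(K-1)T,\qquad T'\approx KT+c\,\frac rm\,S .$$
The last term comes from repulsion by the other singular values. Since $S\approx n/m$, it grows at rate $2$. It competes with the controlled rate $K$, and a resonance occurs at $K=2$. Once $m\le r$, essentially the whole sum $S$ can be amplified at rate $K$. Solving these equations gives $\Phi$.

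For the rigorous upper bound we avoid individual singular values. We subtract the inverse of a coupled Gaussian matrix and estimate the difference in Hilbert–Schmidt norm. Reaching the critical case requires showing also that this difference is nearly orthogonal to the Gaussian inverse.

## 2. Preliminaries and notation

We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms. We abbreviate $\mathbb E_{k-1}=\mathbb E[\,\cdot\mid\mathcal F_{k-1}]$, and similarly $\mathbb P_{k-1}$. Outside Section 6, the constants $c,C$ and those implicit in $\asymp$ depend only on $K$. Note that
$$\Phi\ge nr^{K-1}\ge r^K. \tag{2.1}$$

Put $m_k=n-k+1$. Starting from $P_1=I$, define
$$d_k=|P_kX_k|,\qquad q_k=P_kX_k/d_k,\qquad P_{k+1}=P_k-q_kq_k^\top .$$
If $d_k=0$, choose for $q_k$, measurably, any unit vector in the range of $P_k$. Thus $P_k$ is a predictable orthogonal projection of rank $m_k$.

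Let $\ell_k=(\langle X_k,q_j\rangle)_{j<k}$, and let $L$ be the lower triangular matrix with rows $(\ell_k,d_k)$. Its leading $k\times k$ block $L_k$ has the same singular values as the first $k$ rows of $A$. Vectors are padded with zeros when necessary. If $d_1,\dots,d_k>0$, then $M_k=L_k^{-1}$ is obtained from $M_{k-1}$ by appending the row
$$z_k=\frac{e_k-M_{k-1}^\top\ell_k}{d_k}. \tag{2.2}$$
Set $S_k=\|M_k\|_{HS}^2$ and $Z_k=1+S_k$, with $Z_0=1$. Then $s_n(A)^{-2}\le Z_n$ and
$$Z_k=Z_{k-1}+\frac{U_k}{d_k^2},\qquad U_k=1+|M_{k-1}^\top\ell_k|^2 . \tag{2.3}$$
In both of our models $\mathbb E_{k-1}X_kX_k^\top\le KI$. Hence
$$\mathbb E_{k-1}U_k\le KZ_{k-1}. \tag{2.4}$$

For $A\in\mathcal A(n,r,K)$ write $\ell_k=\gamma_k+\eta_k$, where $\gamma_k$ comes from $g_k$ and $\eta_k$ from $Y_k$. Given $\mathcal F_{k-1}$ and $Y_k$, the vector $\gamma_k$ is standard Gaussian and independent of $d_k$. By Anderson's inequality [2], the conditional law of $d_k$ stochastically dominates $\chi(m_k)$, the law of the length of a standard Gaussian vector in $\mathbb R^{m_k}$. If $\chi\sim\chi(m)$ and $m>2j$, then
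$$\mathbb E\chi^{-2j}=\frac1{(m-2)(m-4)\cdots(m-2j)}. \tag{2.5}$$

When $Y\equiv0$, the rows of $L$ are independent. In that case we denote $M_k$ by $N_k$. We use the classical identity for the inverse Wishart distribution,
$$\mathbb E\|N_k\|_{HS}^2=\frac{k}{n-k-1},\qquad k\le n-2. \tag{2.6}$$
We also use a bound of Chen and Dongarra [4], in the form given in [9, Proposition A.3]:
$$\mathbb P\big(\|N_k\|\ge te\sqrt n/m_k\big)\le t^{-m_k},\qquad 2\le k\le n,\quad t>0.$$
Integrating this bound, and using (2.5) for a single row, gives
$$\mathbb E\|N_{k-1}\|^4\le Cn^2m_k^{-4}\qquad\text{if } m_k\ge5. \tag{2.7}$$

Finally, fix $\kappa\ge0$. If $\sum|\delta_m|$ is bounded and all the factors below are at least $1$, then
$$\prod_{m=a}^b\Big(1+\frac\kappa m+\delta_m\Big)\asymp(b/a)^\kappa . \tag{2.8}$$

## 3. The coupling with a Gaussian matrix

### 3.1. Normalization of the diagonal

The vectors $Y_k$ affect both the diagonal of $L$ and the entries below it. We first remove the effect on the diagonal.

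**Lemma 3.1.** *Let $A\in\mathcal A(n,r,K)$. After enlarging the probability space and the filtration, there is a lower triangular matrix $\widehat L$ with adapted rows $(\widehat\gamma_k+\widehat\eta_k,\chi_k)$ such that:*

1. *given $\mathcal F_{k-1}$ and $\widehat\eta_k$, the variables $\widehat\gamma_k$ and $\chi_k$ are independent, with laws $N(0,I_{k-1})$ and $\chi(m_k)$;*
2. *$\mathbb E_{k-1}\widehat\eta_k\widehat\eta_k^\top$ satisfies (1.1);*
3. *$\mathbb ES_k\le\mathbb E\|\widehat L_k^{-1}\|_{HS}^2$ for every $k$.*

*Proof.* Applying the conditional quantile transform to $d_k$ gives a variable $\chi_k\le d_k$ with law $\chi(m_k)$, independent of $(\mathcal F_{k-1},Y_k,\gamma_k)$. Put $t_k=\chi_k/d_k\in(0,1]$ and $D=\operatorname{diag}(t_1,\dots,t_n)$.

Let $\gamma'_{kj}$ be standard Gaussian variables independent of each other and of everything else, and reveal $\gamma'_{kj}$ at time $k$. For $j<k$ define
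$$\widehat\gamma_{kj}=t_j\gamma_{kj}+\sqrt{1-t_j^2}\,\gamma'_{kj},\qquad \widehat\eta_{kj}=t_j\eta_{kj}.$$
The numbers $t_j$, $j<k$, are known at time $k-1$ and are at most $1$. This gives (1) and (2).

The matrix $\widehat L$ is obtained from $LD$ by adding independent centered variables below the diagonal. Each entry of the inverse of a triangular matrix is affine in each off-diagonal entry separately. Averaging $\widehat L_k^{-1}$ over $\gamma'$ therefore gives $(L_kD_k)^{-1}$. Since $M_k=D_k(L_kD_k)^{-1}$ and $\|D_k\|\le1$, Jensen's inequality proves (3). $\square$

### 3.2. Statement of the key inequality

Let $L^0$ have rows $(\widehat\gamma_k,\chi_k)$. By Lemma 3.1(1), it has the law of the triangular factor of a standard Gaussian matrix. We realize $N_k$ as $(L_k^0)^{-1}$ and put
$$R_k=\widehat L_k^{-1}-N_k,\qquad r_0=\max\{r,4\},\qquad k_0=\max\{n-r_0,0\}.$$

**Proposition 3.2.** *We have $\mathbb E\|R_{k_0}\|_{HS}^2\le Cr^{-K}\Phi$.*

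Together with Lemma 3.1(3), (2.6) and (2.1), this yields
$$\mathbb EZ_{k_0}\le Cr^{-K}\Phi+Cn/r\le Cr^{-K}\Phi . \tag{3.1}$$
We prove the proposition next. The remaining rows are added in Section 5.

## 4. Case $m_k>r_0$

Fix $k\le k_0$ and write $m=m_k\ge5$. Abbreviate
$$N=N_{k-1},\quad R=R_{k-1},\quad \gamma=\widehat\gamma_k,\quad \eta=\widehat\eta_k,\quad \chi=\chi_k,\quad \Gamma=\mathbb E_{k-1}\eta\eta^\top .$$
By (2.2), the rows appended to $N$ and $R$ are, respectively,
$$x=\frac{e_k-N^\top\gamma}{\chi},\qquad y=-\frac{R^\top\gamma+(N+R)^\top\eta}{\chi}. \tag{4.1}$$
Set $q=\max\{2,1+K/2\}$.

### 4.1. Near orthogonality

Define
$$J_k=\|N_kR_k^\top\|_{HS}^2,\qquad \tau_k=\operatorname{Tr}(N_kR_k^\top),\qquad V_k=J_k+\tau_k^2 .$$

**Lemma 4.1.** *For $k\le k_0$ we have $\mathbb EV_k\le Crn^{-2}(n/m_k)^{2q}$.*

*Proof.* Write $J,\tau,V$ for the values at time $k-1$. Appending $x$ and $y$ gives
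$$V_k-V=|Rx|^2+|Ny|^2+2\langle x,y\rangle^2+2\tau\langle x,y\rangle .$$
Put $\zeta=N(N+R)^\top\eta$. The vector $y$ and the rows of $R$ are orthogonal to $e_k$. Thus (4.1) implies
$$Rx=-\frac{RN^\top\gamma}{\chi},\qquad Ny=-\frac{NR^\top\gamma+\zeta}{\chi},\qquad \langle x,y\rangle=\frac{\gamma^\top NR^\top\gamma+\langle\gamma,\zeta\rangle}{\chi^2}.$$
Terms that are odd in $\gamma$ have mean zero, and $\mathbb E_{k-1}(\gamma^\top NR^\top\gamma)^2\le\tau^2+2J$. Using (2.5), we obtain
$$\mathbb E_{k-1}V_k-V\le\frac{2V+\mathbb E_{k-1}|\zeta|^2}{m-2}+\frac{2\big(2V+\mathbb E_{k-1}|\zeta|^2\big)}{(m-2)(m-4)} .$$
By Young's inequality and (1.1),
$$\begin{aligned}\mathbb E_{k-1}|\zeta|^2&\le\Big(1+\frac1{2K}\Big)\mathbb E_{k-1}|NR^\top\eta|^2+(1+2K)\,\mathbb E_{k-1}|NN^\top\eta|^2\\&\le\Big(K-\frac12\Big)J+Cr\|N\|^4 .\end{aligned}$$
Now (2.7) gives
$$\mathbb EV_k\le\Big(1+\frac{K+3/2}{m}+\frac C{m^2}\Big)\mathbb EV_{k-1}+\frac{Crn^2}{m^5}.$$
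Since $V_0=0$ and $2q\ge4$, iteration using (2.8) shows that
$$\mathbb EV_k\le\frac{Cr}{n^2}\sum_{l=m}^n\Big(\frac lm\Big)^{K+3/2}\Big(\frac nl\Big)^{2q}\frac1l .$$
The claim follows because $2q\ge K+2$. $\square$

### 4.2. Proof of Proposition 3.2

The bounds (1.1) imply $\|\Gamma\|_{HS}\le(K-1)\sqrt r$. Hence
$$\begin{aligned}\mathbb E_{k-1}|(N+R)^\top\eta|^2&=\operatorname{Tr}(\Gamma NN^\top)+2\operatorname{Tr}(\Gamma NR^\top)+\operatorname{Tr}(\Gamma RR^\top)\\&\le(K-1)\Big(r\|N\|^2+2\sqrt{rJ_{k-1}}+\|R\|_{HS}^2\Big).\end{aligned}$$
Let $\rho_k=\mathbb E\|R_k\|_{HS}^2$, so that $\rho_k=\rho_{k-1}+\mathbb E|y|^2$. By (4.1), (2.7) and Lemma 4.1,
$$\rho_k\le\Big(1+\frac K{m-2}\Big)\rho_{k-1}+\frac Cm\cdot\frac rn\Big(\frac nm\Big)^q .$$
Iterating from $\rho_0=0$, we find
$$\rho_{k_0}\le Cr^{-K}\,rn^{K-1}\sum_{l=r+1}^n\Big(\frac nl\Big)^{q-K}\frac1l .$$
If $K<2$, the sum is at most $C(n/r)^{2-K}$. If $K=2$, it is at most $\log(n/r)$. If $K>2$, then $q<K$ and the sum is bounded. In each case $\rho_{k_0}\le Cr^{-K}\Phi$. $\square$

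## 5. Case $m_k\le r_0$

We return to the original matrix $A$ and complete the upper bound in Theorem 1.1.

Given $\mathcal F_{k-1}$ and $Y_k$, the variables $U_k$ and $d_k$ are independent. For $m_k\ge3$, equations (2.3)–(2.5) therefore give
$$\mathbb EZ_k\le\Big(1+\frac K{m_k-2}\Big)\mathbb EZ_{k-1}.$$
Starting from (3.1), we conclude that $\mathbb EZ_{n-2}\le C\Phi$.

For the next row, $m_{n-1}=2$. A variable with law $\chi(2)$ has an integrable reciprocal, so
$$\mathbb E\sqrt{Z_{n-1}}\le\mathbb E\sqrt{Z_{n-2}}+C\,\mathbb E\sqrt{U_{n-1}}\le C\sqrt\Phi .$$
For the last row, the conditional probability that $d_n\le u$ is at most $u$. Consequently, for $t>0$,
$$\begin{aligned}\mathbb P(Z_n\ge t^2)&\le\mathbb P(Z_{n-1}\ge t^2/2)+\mathbb P\big(d_n\le\sqrt{2U_n}/t\big)\\&\le\frac Ct\,\mathbb E\sqrt{Z_{n-1}}\le\frac{C\sqrt\Phi}{t}.\end{aligned}$$
Take $t=\sqrt\Phi/\varepsilon$. This proves the upper bound. $\square$

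## 6. Martingale entries

In this section we prove Theorem 1.3. We may assume that $K\le h^2$, and constants now depend only on $h$. Let $\mathcal F_k$ be the $\sigma$-field at the end of row $k$.

The matrix $\mathbb E_{k-1}X_kX_k^\top$ is diagonal, with entries in $[1,K]$. For a predictable vector $v$, Azuma's inequality bounds the conditional $L^p$ norm of $\langle X_k,v\rangle$ by $C_p|v|$.

### 6.1. Distance to the preceding rows

Put $\mu_m=m-\frac12m^{3/4}$.

**Lemma 6.1.** *We have $\mathbb P_{k-1}(d_k^2<\mu_{m_k})\le Cm_k^{-4}$.*

*Proof.* Write $P=P_k$, $m=m_k$ and $a_j=a_{kj}$, and let $\sigma_j^2$ be the conditional variance of $a_j$. Then
$$d_k^2=\sum_jP_{jj}\sigma_j^2+\sum_j\Delta_j,\qquad \Delta_j=P_{jj}(a_j^2-\sigma_j^2)+2a_j\sum_{i<j}P_{ij}a_i .$$
The first sum is at least $m$, and the $\Delta_j$ are martingale differences. Since $\sum_iP_{ij}^2=P_{jj}\le1$, the conditional $L^{16}$ norm of $\Delta_j$ is at most $C\sqrt{P_{jj}}$. The inequalities of Burkholder and Minkowski bound the $L^{16}$ norm of $\sum_j\Delta_j$ by $C\sqrt m$. Markov's inequality finishes the proof. $\square$

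For the last rows we need to know that the kernel is delocalized.

**Lemma 6.2.** *There is $p=p(h)\ge1$ with the following property. Put $\delta=n^{-1/(4p)}$. With probability at least $1-Cn^{-1/2}$, we have $(P_k)_{jj}\le\delta^2$ for all $j$ and all $k$ with $m_k\le\sqrt n$.*

*Proof.* Fix $j$ and $k$, and write $P=P_k$ and $m=m_k$. By the Paley–Zygmund inequality,
$$\mathbb P_{k-1}\big(\langle X_k,Pe_j\rangle^2\ge P_{jj}/2\big)\ge c_1$$
for some $c_1=c_1(h)>0$. By Markov's inequality, $\mathbb P_{k-1}(d_k^2>2Km/c_1)\le c_1/2$. Thus, with conditional probability at least $c_1/2$,
$$(P_{k+1})_{jj}=P_{jj}-\langle q_k,e_j\rangle^2\le\Big(1-\frac{c_1}{4Km}\Big)P_{jj}.$$
The diagonal entries never increase. Choosing $p$ sufficiently large, we obtain
$$\mathbb E_{k-1}(P_{k+1})_{jj}^p\le(1-4/m)P_{jj}^p\qquad\text{for } m\ge p.$$
At the first $k$ with $m_k\le\sqrt n$, it follows that $\mathbb E\sum_j(P_k)_{jj}^p\le C/n$. Apply Markov's inequality at the level $\delta^{2p}=n^{-1/2}$ and use monotonicity in $k$. $\square$

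The next estimate belongs to the family of martingale small-ball bounds studied in [7, 11]. We prove the weighted form that we need.

**Lemma 6.3.** *Let $\omega=1/(8h^2)$ and let $v$ be a predictable unit vector. If $t\ge\max_j|v_j|$, then*
$$\mathbb P_{k-1}\big(|\langle X_k,v\rangle|\le t\big)\le2t^\omega .$$

*Proof.* Define
$$x_j=\sum_{i\le j}v_ia_{ki},\qquad b_j=t^2+\sum_{i>j}v_i^2,\qquad f_j=b_j^{-\omega/2}\exp(-\omega x_j^2/b_j).$$
We claim that $f_j$ is a supermartingale. Write $x=x_{j-1}$, $b=b_j$, $\Delta=v_ja_{kj}$ and $s=v_j^2/b\le1$. Then
$$\frac{f_j}{f_{j-1}}\le\exp\Big(\frac{\omega s}2-\frac{\omega x^2s}{2b}\Big)\exp\Big(-\frac{\omega(2x\Delta+\Delta^2)}b\Big).$$
Condition on the entries preceding $a_{kj}$. Hoeffding's lemma gives
$$\mathbb Ee^{-4\omega x\Delta/b}\le e^{8\omega^2h^2x^2s/b}=e^{\omega x^2s/b}.$$
Also $2\omega\Delta^2/b\le1/4$, and $e^{-u}\le1-u/2$ on $[0,1]$. Hence
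$$\mathbb Ee^{-2\omega\Delta^2/b}\le e^{-\omega s}.$$
The Cauchy–Schwarz inequality now proves the claim. Finally, $f_0\le1$, whereas $f_n\ge e^{-\omega}t^{-\omega}$ on $\{|x_n|\le t\}$. $\square$

### 6.2. Proof of Theorem 1.3

Put $\nu=\omega/(8p)$ and define
$$E_k=\begin{cases}\{d_k^2\ge\mu_{m_k}\},& m_k>n^\nu,\\ \{\max_j(P_k)_{jj}\le\delta^2,\ d_k>\delta\},& m_k\le n^\nu.\end{cases}$$
Suppose that $\max_j(P_k)_{jj}\le\delta^2$. Every unit vector $v$ in the range of $P_k$ then satisfies $|v_j|\le\delta$ for all $j$, and $d_k\ge|\langle X_k,v\rangle|$. Lemma 6.3 gives
$$\mathbb P_{k-1}(d_k\le t)\le2t^\omega\qquad\text{for } t\ge\delta. \tag{6.1}$$
By Lemmas 6.1 and 6.2, the event $E=\bigcap_kE_k$ therefore satisfies
$$\mathbb P(E^c)\le Cn^{-3\nu}+Cn^{-1/2}+2n^\nu\delta^\omega\le Cn^{-\nu}.$$

Let $\theta=\omega/16$. On $E_1\cap\dots\cap E_{k-1}$, put $u=U_k/Z_{k-1}$ and $m=m_k$. Then $\mathbb E_{k-1}u\le K$, and (2.3) gives
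$$\Big(\frac{Z_k}{Z_{k-1}}\Big)^\theta\mathbf 1_{E_k}\le1+\frac{\theta u}{\mu_m}+\Big(\frac u{d_k^2}\Big)^\theta\mathbf 1_{E_k\cap\{d_k^2<\mu_m\}} .$$
The last term vanishes if $m>n^\nu$. Otherwise, (6.1) shows that $\mathbb E_{k-1}[d_k^{-8\theta}\mathbf 1_{E_k}]\le C$. Hölder's inequality with exponents $4,4,2$, together with Lemma 6.1, then bounds the conditional mean of the last term by $Cm^{-2}$.

Thus the conditional mean of the left-hand side is at most $1+\theta K/m+Cm^{-5/4}$. By (2.8),
$$\mathbb E[Z_n^\theta\mathbf 1_E]\le Cn^{\theta K}.$$
Markov's inequality gives
$$\mathbb P\big(s_n(A)\le\varepsilon n^{-K/2}\big)\le C\varepsilon^{2\theta}+Cn^{-\nu}. \qquad\square$$

## 7. Examples

### 7.1. The greedy strategy

We now prove the lower bound in Theorem 1.1. Before choosing row $k$, let
$$\lambda_1\ge\dots\ge\lambda_{k-1}$$
be the inverse squared singular values of the preceding rows. Let $v_1,\dots,v_{k-1}$ be corresponding right singular vectors, selected measurably. With $I_k=\{1,\dots,\min(r,k-1)\}$, take
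$$Y_k=\sqrt{K-1}\sum_{i\in I_k}\epsilon_{ki}v_i, \tag{7.1}$$
where the $\epsilon_{ki}$ are independent standard Gaussian variables. If $r=1$, we may instead take $\epsilon_{k1}=1$. The argument covers both choices, and (1.1) holds for both.

Given the past, the variables $\xi_i=\langle X_k,v_i\rangle$ and $d_k\sim\chi(m_k)$ are independent. We have $\mathbb E\xi_i^2=K$ for $i\in I_k$ and $\mathbb E\xi_i^2=1$ otherwise. The fourth moments of the $\xi_i$ are bounded.

Let $T_k$ be the sum of the $\min(r,k)$ largest eigenvalues of $M_k^\top M_k$. Put
$$\alpha=\sum_{i\in I_k}\frac{\lambda_i\xi_i^2}{d_k^2},\qquad \beta=\sum_{i\notin I_k}\frac{\lambda_i\xi_i^2}{d_k^2},\qquad Q=\sum_{i\in I_k}\frac{\xi_i^2}{d_k^2}.$$

**Lemma 7.1.** *For $k\ge2$,*
$$S_k\ge S_{k-1}+\alpha+\beta,\qquad T_k\ge T_{k-1}+\alpha+\frac{\beta Q}{1+Q}.$$

*Proof.* In a suitable orthonormal basis,
$$M_k^\top M_k=\operatorname{diag}(\lambda_1,\dots,\lambda_{k-1},0)+ww^\top,$$
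where $w_i=-\sqrt{\lambda_i}\,\xi_i/d_k$ for $i<k$ and $w_k=1/d_k$. Taking traces proves the first inequality.

Split $w=(a,b)$ into its coordinates inside and outside $I_k$. Set $\Lambda=\operatorname{diag}(\lambda_i)_{i\in I_k}+aa^\top$. The Sherman–Morrison formula gives $a^\top\Lambda^{-1}a=Q/(1+Q)<1$. Hence
$$M_k^\top M_k\ge\begin{pmatrix}\Lambda&ab^\top\\ ba^\top&\frac Q{1+Q}bb^\top\end{pmatrix}.$$
The matrix on the right has zero Schur complement, so it is positive semidefinite of rank at most $r$. Its trace is therefore at most $T_k$. Since $|a|^2=\alpha$ and $|b|^2\ge\beta$, the second inequality follows. $\square$

**Proposition 7.2.** *Under (7.1), we have $\mathbb P(S_{n-1}\ge c\Phi)\ge c$.*

*Proof.* For bounded $n$ this follows from $S_{n-1}\ge d_1^{-2}$. Assume that $n\ge18$, and put
$$k_1=\lfloor n/2\rfloor,\qquad k_2=n-8,\qquad l_0=\max\{r,8\}+1.$$
For $k_1<k\le k_2$ write $m=m_k$, $S=S_{k-1}$ and $T=T_{k-1}$.

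If $m\ge l_0$, then $|I_k|=r$. In this case the event
$$\Big\{d_k^2\le2m,\ \sum_{i\in I_k}\xi_i^2\ge r/4\Big\}$$
has probability bounded below by an absolute constant. By independence,
$$\mathbb E_{k-1}\frac{\beta Q}{1+Q}\ge\frac{c_0r}{m^2}(S-T) \tag{7.2}$$
for an absolute constant $c_0\in(0,1)$. Define $\kappa_k=c_0r/m^2$ if $m\ge l_0$, and $\kappa_k=0$ otherwise. Put $p_k=1+K/m-\kappa_k$. Then $p_k\ge1$ and $\sum_k\kappa_k\le1$.

Define weights backwards by
$$w_{k_2}=0,\qquad p_kw_{k-1}=(1+1/m_k)w_k+\kappa_k.$$
By (2.8),
$$w_{k-1}\asymp\sum_{l=l_0}^{m}\frac r{l^2}\Big(\frac lm\Big)^{K-1}. \tag{7.3}$$
In particular, $w_{k-1}\ge c\,\kappa_k(m-l_0+1)$ when $m\ge l_0$.

Consider $H_k=T_k+w_kS_k$. Lemma 7.1 shows that $H_k\ge W_k$, where
$$W_k=T+\alpha+\mathbf 1_{\{m\ge l_0\}}\frac{\beta Q}{1+Q}+w_k(S+\alpha+\beta).$$
By (2.5), (7.2) and the definition of the weights,
$$\mathbb E_{k-1}W_k\ge p_kT+\big(\kappa_k+(1+1/m)w_k\big)S=p_kH_{k-1}.$$
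Since $m\ge9$, we may use (2.5) up to $j=4$. Together with Minkowski's inequality, it bounds the conditional standard deviation of $W_k$ by
$$C\Big(\frac{T+w_kS}m+\kappa_kS\Big)\le C\Big(\frac1m+\frac{\mathbf 1_{\{m\ge l_0\}}}{m-l_0+1}\Big)H_{k-1}.$$
The coefficients on the right have bounded sum of squares. Therefore
$$\Omega=\prod_{k=k_1+1}^{k_2}\frac{W_k}{\mathbb E_{k-1}W_k}$$
has mean $1$ and bounded second moment, conditionally on $\mathcal F_{k_1}$. By the Paley–Zygmund inequality, $\Omega\ge1/2$ with conditional probability at least $c$. Moreover,
$$S_{n-1}\ge H_{k_2}\ge\Omega H_{k_1}\prod_{k=k_1+1}^{k_2}p_k\ge c\,\Omega\, n^KH_{k_1}. \tag{7.4}$$

It remains to bound $H_{k_1}$. We have
$$S_{k_1}\ge\sum_{k\le k_1}d_k^{-2}\ge k_1^2\Big/\sum_{k\le k_1}d_k^2 .$$
By Markov's inequality, this is at least $1/6$ with probability at least $1/2$. Also $T_{k_1}\ge(r/n)S_{k_1}$. On this event, (7.3) gives
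$$H_{k_1}\ge\frac{cr}n\Big(1+\sum_{l=l_0}^{\lceil n/2\rceil}\Big(\frac nl\Big)^{2-K}\frac1l\Big)\ge c\,n^{-K}\Phi .$$
For the last inequality, the term $1$ suffices if $K>2$ or if $n/r$ is bounded. In the other cases use $l_0\le9r$ and sum the series. Now (7.4) proves the proposition. $\square$

**Proof of the lower bound in Theorem 1.1.** At the last step,
$$s_n(A)^{-2}\ge|z_n|^2\ge d_n^{-2}\sum_{i<n}\lambda_i\xi_i^2 .$$
By the Paley–Zygmund inequality, the sum is at least $S_{n-1}/2$ with conditional probability at least $c$. The variable $d_n$ is independent of this sum and of the past, and it is distributed as the absolute value of a standard Gaussian. Proposition 7.2 therefore gives
$$\mathbb P\big(s_n(A)\le\varepsilon\Phi^{-1/2}\big)\ge c\,\mathbb P(d_n\le c\varepsilon)\ge c\,\varepsilon. \qquad\square$$

**Proof of Corollary 1.2.** The class in (1) lies in $\mathcal A(n,1,1+B^2)$, and it contains (7.1) with $\epsilon_{k1}=1$. In (2), a row with conditional covariance $\Sigma_k$ can be realized as $g_k+(\Sigma_k-I)^{1/2}g_k'$, with $g_k'$ an independent standard Gaussian vector. This class therefore lies, in law, in $\mathcal A(n,n,K)$, and it contains (7.1) with Gaussian coefficients. $\square$

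### 7.2. Counterexamples without the structural assumptions

**Example 7.3.** The vector $Y_k$ must be chosen before $g_k$ is seen. Take $Y_k=0$ for $k<n$ and $Y_n=-P_ng_n$. Then (1.1) holds with $K=2$ and $r=1$, but $d_n=0$ and $A$ is singular.

**Example 7.4.** Bounds on the covariance of the rows alone do not imply invertibility. Let the rows be independent and uniformly distributed on $\{\pm\sqrt n\,e_j:1\le j\le n\}$. They are centered and have covariance $I$, but $A$ is invertible only with probability $n!/n^n$. Thus the Gaussian component in Theorem 1.1, and the entrywise hypotheses in Theorem 1.3, cannot simply be omitted.
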